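\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Averages of Lang--Trotter constants of abelian varieties}
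\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mean of the Lang--Trotter constants over any rational family of abelian varieties of dimension at least two with big monodromy, such as the hyperelliptic Jacobians of a given genus. We also bound every moment about the mean, with a power saving. The results are unconditional, and rest on a bound for the constant of a single variety which needs no control of the index of its Galois image.
\end{abstract}

\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g$ over $\Q$. Its torsion points carry a representation
\[
\rho_A:\Gal(\overline{\Q}/\Q)\longrightarrow \GSp_{2g}(\Zh).
\]
We write $G_A$ for the image, and call $A$ \emph{generic} if $G_A$ is open. Let $a_p(A)$ be the trace of Frobenius at a good prime $p$, and for an integer $t\neq0$ put
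\[
\pi_{A,t}(x)=|\{p\leq x: p \text{ good},\ a_p(A)=t\}|.
\]
Cojocaru, Davis, Silverberg and Stange \cite{cdss} extended the prediction of Lang and Trotter \cite{lt} to this setting.

\begin{conjecture}\label{conj}
If $A$ is generic and its normalized traces follow the Sato--Tate law, then
\[
\pi_{A,t}(x)\sim C_{A,t}\frac{\sqrt{x}}{\log x}\qquad (x\to\infty).
\]
\end{conjecture}

The constant $C_{A,t}$ is recalled in Section \ref{constants}; when it vanishes, the count is expected to be bounded. It depends on the whole group $G_A$, so it reflects both the primes at which $\rho_A$ is small and the overlaps between division fields.

For $g=1$, the mean of $\pi_{A,t}(x)$ over a large box of curves was found by Fouvry and Murty \cite{fm} and David and Pappalardi \cite{dp}. Jones \cite{jones} proved that the individual constants have the mean which those theorems suggest, assuming a positive answer to Serre's uniformity question. Without that assumption he treated the sum over Serre curves.

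We consider the corresponding problem for $g\geq2$. Landesman, Swaminathan, Tao and Xu \cite{lstx} showed that almost all members of a family with big monodromy have Galois image as large as possible, the exceptions having proportion smaller than any power of the logarithm of the height; see also \cite{zywinafam}. This does not determine the mean of $C_{A,t}$, because a single exceptional member might dominate the sum. The evident bound for $C_{A,t}$ is the index of $G_A$. The effective open image theorems of Lombardo \cite{lombardo} and Zywina \cite{zywinaeff} concern large primes, and we know of no unconditional bound for the index which is strong enough here.

\begin{notation}
Let $g\geq2$, let $U\subseteq\mathbb{A}^r_\Q$ be open and non-empty, and let $\cA\to U$ be a principally polarized abelian scheme of relative dimension $g$, with fibres $A_u$. Let $G$ and $G^{\geo}$ be the images of $\pi_1(U)$ and $\pi_1(U_{\overline{\Q}})$ in $\GSp_{2g}(\Zh)$. We assume \emph{big monodromy}: $G^{\geo}$ is open in $\Sp_{2g}(\Zh)$. Then $G$ is open, and we denote by $C_{\cA,t}$ the constant obtained by using $G$ in place of $G_A$. Finally, put
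\begin{gather*}
\cB(H)=U(\Q)\cap\Z^r\cap[-H,H]^r,\\
\cB^*(H)=\{u\in\cB(H):A_u\text{ is generic}\}.
\end{gather*}
\end{notation}

Our main result is the following.

\begin{theorem}\label{main}
Let $t\neq0$, $k\geq1$ and $\ve>0$. All but $O(H^{r-1/2+\ve})$ points of $\cB(H)$ lie in $\cB^*(H)$, and
\[
\frac{1}{H^r}\sum_{u\in\cB^*(H)}\left|C_{A_u,t}-C_{\cA,t}\right|^k\ \ll_{\cA,t,k,\ve}\ H^{-1/2+\ve}.
\]
\end{theorem}

The sum includes every member of the box for which Conjecture \ref{conj} defines a constant. To our knowledge, even the convergence of the mean is new for every such family. For example, we obtain

\begin{corollary}\label{hyper}
Let $g\geq2$ and $t\neq0$. As $A$ runs over the generic Jacobians of the curves
\[
y^2=x^{2g+1}+u_1x^{2g}+\dots+u_{2g+1}\qquad(u_i\in\Z,\ |u_i|\leq H),
\]
the mean of $C_{A,t}$ converges, with error $O(H^{-1/2+\ve})$. For odd $t$ the limit is
\[
\Phi_g\cdot\Bigl(1+\sum_{j=0}^{2g+1}\frac{(-2)^j}{j!}\Bigr)\cdot\prod_{\ell\neq2}f_\ell,
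\]
where $\Phi_g$ and $f_\ell$ are the local factors defined in Section \ref{constants}.
\end{corollary}

The exceptional members are controlled by our second theorem. Let $h(A)$ be the maximum of $1$ and the stable Faltings height of $A$, and let $N_A$ be twice the product of the odd primes of bad reduction.

\begin{theorem}\label{bound}
For each $g\geq2$ there is a constant $c$ such that, for every generic $A$ of dimension $g$, every $t\neq0$ and every $\ve>0$,
\[
C_{A,t}\ \ll_{g,\ve}\ \bigl(|t|\,h(A)\bigr)^{c}\,N_A^{\ve}.
\]
\end{theorem}

The point of the proof is that multiplication by a scalar moves a non-zero trace. To bound the density of the trace at $t$, it is therefore enough to find elements of $G_A$ which are close to scalars. We produce them from the cyclotomic character and the isogeny theorem.

\section{Acknowledgments}

Several ideas below are due to others. Separating the members with maximal image from the rest, and charging each of the former with the conductor of a character, is the technique of \cite{jones}; for the character sums see also \cite{lt,lms}. Counting the exceptions by combining isogeny estimates with the large sieve goes back to Duke \cite{duke}, and was developed in \cite{lstx,zywinafam}. The study of images modulo $\ell$ through their unipotent elements follows Serre \cite{vigneras,indep} and Nori \cite{nori}, and the use of one well-chosen Frobenius element appears in \cite{zywinaeff}. That Galois images contain many scalars is known from work of Bogomolov \cite{bogomolov}, Serre and Wintenberger \cite{wintenberger}. What we need is a quantitative substitute for those results.

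\section{The constants}\label{constants}

\begin{notation}
We put $n=2g$ and abbreviate $\GSp_{2g}$ and $\Sp_{2g}$ to $\GSp$ and $\Sp$. The similitude character is $\nu$, so that $\det=\nu^g$ and $\nu\circ\rho_A$ is the cyclotomic character. The letters $\ell,p,q$ denote primes. For a closed subgroup $K$ of $\GSp(\Zh)$, its image modulo $\ell$ is $K(\ell)$. The letter $c$ denotes positive constants depending only on $g$, and $\ell_0$ is a sufficiently large number depending only on $g$.
\end{notation}

Fix $t\neq0$. For an open subgroup $K\subseteq\GSp(\Zh)$ with Haar probability measure $\mu_K$, and a continuous character $\theta$ of $K$, define
\[
F(K,\theta)=\lim_{m}\ m\int_{\{x\in K\,:\,\tr x\equiv t \bmod m\}}\theta\,d\mu_K,\qquad F(K)=F(K,1),
\]
where $m$ runs through $1!,2!,3!,\dots$. Up to the sign convention for the trace, the constant of \cite{cdss} and the constant of the family are
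\[
C_{A,t}=\Phi_g\,F(G_A),\qquad C_{\cA,t}=\Phi_g\,F(G).
\]
Here $\Phi_g$ is twice the value at $0$ of the density of the trace on the compact group $\mathrm{USp}(2g)$. It plays no further role.

For a character $\chi$ of $\Z_\ell^\times$, let $f_\ell(\chi)$ be the analogous limit for the group $\GSp(\Z_\ell)$ and the character $\chi\circ\nu$, taken over powers of $\ell$. Put $f_\ell=f_\ell(1)$.

These limits exist. Choose a multiple $M$ of $t$ such that the kernel of reduction modulo $M$ lies in $\ker\theta$. Then $K$ is the product of its $M$-adic image and the groups $\GSp(\Z_\ell)$, $\ell\nmid M$. The $M$-adic scalars congruent to $1$ modulo $M$ permute transitively the traces congruent to $t$ modulo $tM$. Hence the $M$-adic factor is constant once $tM\mid m$. The same argument shows that $f_\ell(\chi)$ exists, and that it may be computed modulo $\ell$ when $\ell\nmid t$ and $\chi$ factors through $\F_\ell^\times$. The remaining product $\prod_{\ell\nmid M}f_\ell$ converges by the next lemma.

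\begin{lemma}\label{local}
Let $\ell\nmid t$. Then $f_\ell=1+O(\ell^{-2})$, and $f_\ell(\chi)=O(\ell^{-1})$ for every non-trivial character $\chi$ of $\F_\ell^\times$.
\end{lemma}

\begin{proof}
Choose independent vectors $e_1,e_2\in\F_\ell^n$ with $\langle e_1,e_2\rangle=0$, and put $E_iv=\langle v,e_i\rangle e_i$. The matrices $1+s_1E_1+s_2E_2$ form a subgroup of $\Sp(\F_\ell)$, and
\[
\tr\bigl(x(1+s_1E_1+s_2E_2)\bigr)=\tr x+s_1\langle xe_1,e_1\rangle+s_2\langle xe_2,e_2\rangle.
\]
So the trace is equidistributed on the coset of $x$ unless both pairings vanish.

Let $x$ be uniform among the elements with $\nu(x)=a$. Then $(v,w)=(xe_1,xe_2)$ is uniform among the independent orthogonal pairs. The probability that $\langle v,e_1\rangle=0$ is at most $1/\ell$. Given $v\notin\F_\ell e_2$, the probability that $\langle w,e_2\rangle=0$ is at most $2/\ell$. Finally, $v\in\F_\ell e_2$ has probability at most $\ell^{-3}$. It follows that each value of $\tr x$ has probability $1/\ell+O(\ell^{-2})$, for every $a$.

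Averaging against $\chi(a)$ gives the second claim. On the whole of $\GSp(\F_\ell)$ the non-zero traces are equally likely, so
\[
f_\ell=\frac{\ell}{\ell-1}\Bigl(1-\frac1\ell+O(\ell^{-2})\Bigr)=1+O(\ell^{-2}).\qedhere
\]
\end{proof}

\noindent\emph{Deduction of Corollary \ref{hyper} from Theorem \ref{main}.}
By A'Campo \cite{acampo}, $G^{\geo}$ is the full preimage in $\Sp(\Zh)$ of $S_{2g+1}\subseteq\Sp(\F_2)$. Since $\nu(G)=\Zh^\times$, the group $G$ is the full preimage of $S_{2g+1}$ in $\GSp(\Zh)$. It contains all scalars, so for odd $t$ its factor at $2$ is twice the probability that the trace is odd. A permutation $\sigma$ has trace $\mathrm{fix}(\sigma)-1$ on the $2$-torsion, and the mean of $(-1)^{\mathrm{fix}(\sigma)}$ over $S_{2g+1}$ is $\sum_{j\leq2g+1}(-2)^j/j!$. \hfill$\Box$

\medskip
In Section \ref{typical} we define the \emph{typical} points of $U(\Q)$, and show that their fibres are generic. Section \ref{avtypical} proves that
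\begin{equation}\label{goal1}
\sum_{\substack{u\in\cB(H)\\ u\text{ typical}}}|F(G_{A_u})-F(G)|^k\ \ll\ H^{r-1/2+\ve}.
\end{equation}
Section \ref{avatypical} proves Theorem \ref{bound} and the estimate
\begin{equation}\label{goal2}
|\{u\in\cB(H):u\text{ is not typical}\}|\ \ll\ H^{r-1/2+\ve},
\end{equation}
and combines the three statements.

\section{Typical fibres}\label{typical}

\subsection{Subgroups modulo $\ell$}

For $\Gamma\subseteq\GL_n(\F_\ell)$, let $\Gamma^+$ be the subgroup generated by the elements of order $\ell$. We use three results on finite linear groups.

\begin{itemize}
\item (Jordan) A finite subgroup of $\GL_d(\overline{\F}_\ell)$ of order prime to $\ell$, with $d\leq n$, has an abelian subgroup of index at most $J_n$.
\item (Larsen--Pink \cite[Theorem 0.2]{lp}) Every $\Gamma\subseteq\GL_n(\F_p)$ has normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ such that $[\Gamma:\Gamma_1]\leq c$, $\Gamma_1/\Gamma_2$ is a product of simple groups of Lie type in characteristic $p$, $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.
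\item (Nori \cite[Theorem B]{nori}) If $\ell>\ell_0$ and $S$ is the algebraic group generated by the one-parameter groups $\exp(s\log\gamma)$, for $\gamma\in\Gamma$ of order $\ell$, then $\Gamma^+=S(\F_\ell)^+$.
\end{itemize}

Put $J=n!\,J_n$. We call $\Gamma$ \emph{strongly irreducible} if each of its subgroups of index at most $J$ is absolutely irreducible. For $\ell>J$ such a subgroup contains $\Gamma^+$, so any group containing $\Sp(\F_\ell)$ is strongly irreducible.

\begin{lemma}\label{finite}
There is an integer polynomial $\Theta$ in the coefficients of the characteristic polynomial, depending only on $g$ and not identically zero on $\GSp(\C)$, with the following property. If $\ell>\ell_0$ and $\Gamma\subseteq\GSp(\F_\ell)$ is strongly irreducible, then
\begin{enumerate}
\item[(a)] $\Gamma^+$ is absolutely irreducible;
\item[(b)] every composition factor of $\Gamma$ of order divisible by $\ell$ is a non-abelian simple group of Lie type in characteristic $\ell$;
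\item[(c)] either $\Gamma\supseteq\Sp(\F_\ell)$, or $\Theta$ vanishes on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Clifford's theorem, $V=\overline{\F}_\ell^{\,n}$ is a semisimple $\Gamma^+$-module. A subgroup of $\Gamma$ of index at most $n!$ preserves each isotypic component, so there is only one. Write $V=W\otimes W'$, with $\Gamma^+$ irreducible on $W$ and trivial on $W'$. Then $\Gamma$ acts projectively on $W'$ through $\Gamma/\Gamma^+$, which has order prime to $\ell$. Apply Jordan's theorem to the preimage of this projective group in $\mathrm{SL}(W')$. We find a subgroup of $\Gamma$ of index at most $J_n$ which preserves $W\otimes w'$ for some $w'\neq0$. Hence $\dim W'=1$.

(b) An irreducible group has no non-trivial normal $\ell$-subgroup, so $\Gamma_3=1$ in the theorem of Larsen and Pink.

(c) Let $L\subsetneq\mathfrak{sp}_{2g}(\C)$ be a Lie subalgebra acting irreducibly on $\C^n$. It is semisimple. Its rank is less than $g$, since the proper semisimple subalgebras of rank $g$ are sums of smaller symplectic algebras and act reducibly. If $x\in\GSp(\C)$ normalizes $L$, then a bounded power of $x$ acts on $L$ by an inner automorphism. By Schur's lemma that power is a scalar times an element of the connected group with Lie algebra $L$. There are finitely many $L$ up to conjugacy in $\GL_n(\C)$. Thus the characteristic polynomials of all such $x$ have a Zariski closure of dimension at most $g$, and it is defined over $\Q$. The characteristic polynomials of $\GSp$ form a set of dimension $g+1$. So we may choose $\Theta$ to vanish at all such $x$ but not on $\GSp$.

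The assertion that $\Theta$ vanishes on the normalizer of every proper irreducible subalgebra of $\mathfrak{sp}_{2g}$ is first-order. It therefore holds over $\overline{\F}_\ell$ for $\ell>\ell_0$. Now let $L$ be generated by the logarithms of the elements of order $\ell$ in $\Gamma$. It is normalized by $\Gamma$, and it is irreducible by (a). If $\Theta$ does not vanish on $\Gamma$, then $L=\mathfrak{sp}_{2g}$. In that case $S=\Sp$ in Nori's theorem, and $\Gamma^+=\Sp(\F_\ell)$.
\end{proof}

For a closed subgroup $K\subseteq\GSp(\Zh)$, let $K_{[\ell]}$ be the normal subgroup of elements whose components away from $\ell$ are trivial. We regard it as a subgroup of $\GSp(\Z_\ell)$. Since $K$ is closed, it contains $\prod_\ell K_{[\ell]}$.

\begin{lemma}\label{independence}
Let $\ell>\ell_0$, and suppose that $K(\ell)$ is strongly irreducible. Then $K_{[\ell]}(\ell)\supseteq K(\ell)^+$. If $K(\ell)\supseteq\Sp(\F_\ell)$, then $K_{[\ell]}\supseteq\Sp(\Z_\ell)$.
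\end{lemma}

\begin{proof}
The group $Q=K(\ell)/K_{[\ell]}(\ell)$ is a continuous quotient of a closed subgroup of $\prod_{p\neq\ell}\GL_n(\Z_p)$. Each of its non-abelian composition factors therefore occurs in a subgroup of some $\GL_n(\F_p)$ with $p\neq\ell$. By Larsen--Pink, such a factor has bounded order or is of Lie type in characteristic $p$. Apart from finitely many small exceptions, a simple group of Lie type determines its characteristic (cf.\ \cite{indep}). So Lemma \ref{finite}(b) shows that $\ell\nmid|Q|$, which is the first claim.

In the second case, the closed commutator subgroup of $K_{[\ell]}$ lies in $\Sp(\Z_\ell)$ and maps onto $\Sp(\F_\ell)$. For $\ell\geq5$ the only such closed subgroup is $\Sp(\Z_\ell)$ \cite{vigneras}.
\end{proof}

\subsection{The Galois image of a typical fibre}

Fix an integer $m_0$, divisible by $t$ and by all primes up to $\ell_0$, with the following two properties.
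\begin{itemize}
\item $G$ contains the kernel of reduction modulo $m_0$, and $G^{\geo}\supseteq\Sp(\Z_\ell)$ for all $\ell\nmid m_0$.
\item The family extends over an open subscheme of $\mathbb{A}^r_{\Z[1/m_0]}$, again denoted $U$, which is the complement of a relative strict normal crossings divisor in a smooth proper $\Z[1/m_0]$-scheme.
\end{itemize}
Writing $G_0$ for the $m_0$-adic image of $G$, we have
\begin{equation}\label{product}
G=G_0\times\prod_{\ell\nmid m_0}\GSp(\Z_\ell).
\end{equation}
The group $G_0$ has an open normal subgroup which is a finite product of finitely generated pro-$\ell$ groups. Hence $G_0$ is topologically finitely generated and its Frattini subgroup is open \cite[\S10.6]{mw}. For $u\in U(\Q)$ we view $G_u:=G_{A_u}$ as a subgroup of $G$, defined up to conjugacy.

\begin{definition}
A point $u\in U(\Q)$ is \emph{typical} if $G_u$ maps onto $G_0$ and $G_u(\ell)\supseteq\Sp(\F_\ell)$ for every $\ell\nmid m_0$.
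\end{definition}

Let $e$ be the order of the abelianization of $G_0\cap\ker\nu$. It is finite, because this group is open in $\prod_{\ell\mid m_0}\Sp(\Z_\ell)$. Let $\Psi$ be the finite set of characters of $G_0$ of order dividing $e$ which are non-trivial on the image of $G^{\geo}$.

\begin{lemma}\label{structure}
If $u$ is typical, then $G_u$ is the common kernel of a group $X_u$ of at most $e$ characters of $G$. In particular $A_u$ is generic. Every non-trivial element of $X_u$ has the form $\psi\cdot(\chi\circ\nu)$, where $\psi\in\Psi$ and $\chi$ is a Dirichlet character of order dividing $e$ and conductor prime to $m_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{independence}, $G_u$ contains $\prod_{\ell\nmid m_0}\Sp(\Z_\ell)$. So it is the preimage of a subgroup of $G_0\times T$, where $T=\prod_{\ell\nmid m_0}\Z_\ell^\times$. This subgroup maps onto both factors. By Goursat's lemma it is $\{(x,z):\alpha(x)=\beta(z)\}$, for surjections $\alpha,\beta$ onto an abelian group $Q$. Since $\nu(G_u)=\Zh^\times$, every $z\in T$ is paired with some $x$ for which $\nu(x)=1$. Thus $\alpha(G_0\cap\ker\nu)=Q$, and $|Q|$ divides $e$.

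Each character $\xi$ of $Q$ gives $\psi=\xi\circ\alpha$ and $\chi=(\xi\circ\beta)^{-1}$, and the products $\psi\cdot(\chi\circ\nu)$ form $X_u$. If $\psi$ is trivial on $G^{\geo}$, then the product is trivial on $G^{\geo}G_u=G$.
\end{proof}

\section{The average over typical fibres}\label{avtypical}

This section proves \eqref{goal1}. Implied constants may depend on $\cA$, $t$, $k$ and $\ve$.

\subsection{The constants associated to typical fibres}

For $\theta=\psi\cdot(\chi\circ\nu)$ as in Lemma \ref{structure}, let $d(\theta)$ be the conductor of $\chi$.

\begin{proposition}\label{typconst}
For typical $u$,
\[
|F(G_u)-F(G)|\ \ll\sum_{\theta\in X_u,\ \theta\neq1}d(\theta)^{-1+\ve}.
\]
\end{proposition}

\begin{proof}
Orthogonality gives $\mu_{G_u}=\sum_{\theta\in X_u}\theta\,\mu_G$, and so $F(G_u)=\sum_{\theta\in X_u}F(G,\theta)$. Write $\chi=\prod\chi_\ell$. By \eqref{product}, $F(G,\theta)$ is an $m_0$-adic factor times $\prod_{\ell\nmid m_0}f_\ell(\chi_\ell)$. Each factor is bounded in absolute value by the corresponding factor for the trivial character.

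If $\ell\nmid e$ and $\chi_\ell\neq1$, then $\chi_\ell$ has conductor $\ell$, and $f_\ell(\chi_\ell)=O(1/\ell)$ by Lemma \ref{local}. The part of $d(\theta)$ supported on the primes dividing $e$ is bounded. Hence $|F(G,\theta)|\ll d(\theta)^{-1+\ve}$.
\end{proof}

\subsection{Summing over the characters}

We recall the large sieve \cite[\S12.1]{mw}. Suppose that $X\subseteq\Z^r\cap[-H,H]^r$ misses at least $\omega_pp^r$ residue classes modulo each prime $p$, where $0\leq\omega_p<1$. Then
\begin{equation}\label{sieve}
|X|\ll_r\frac{H^r}{L},\qquad L=\sum_{\substack{d\leq\sqrt H\\ d\text{ squarefree}}}\ \prod_{p\mid d}\frac{\omega_p}{1-\omega_p}.
\end{equation}

\begin{lemma}\label{onechar}
Uniformly for $\theta=\psi\cdot(\chi\circ\nu)$ with $\psi\in\Psi$ and $d(\theta)\leq H$, the number of $u\in\cB(H)$ with $\theta(G_u)=1$ is $O(H^{r-1/2}\log H)$.
\end{lemma}

\begin{proof}
The character $\psi$ is geometrically non-trivial, and remains so modulo all large primes. By the Lang--Weil form of the Chebotarev theorem,
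\[
\sum_{\bar u\in U(\F_p)}\psi(\Frob_{\bar u})=O(p^{r-1/2}).
\]
As $\Psi$ is finite, there is a $p_0$ independent of $\theta$ such that, for $p>p_0$ and any root of unity $\zeta$, at least $p^r/3$ points of $U(\F_p)$ have $\psi(\Frob_{\bar u})\neq\zeta$.

Suppose that $\theta(G_u)=1$ and $p\nmid m_0d(\theta)$. If the reduction $\bar u$ lies in $U(\F_p)$, then $\psi(\Frob_{\bar u})=\chi(p)^{-1}$. So we may take $\omega_p=1/3$ for all but $O(\log H)$ primes, and then $L\gg\sqrt H/\log H$.
\end{proof}

By Proposition \ref{typconst} the terms of \eqref{goal1} are bounded, so it suffices to treat $k=1$. There are $O(d^\ve)$ characters $\theta$ with $d(\theta)=d$. Separating those with $d(\theta)>H$, we bound the sum by
\[
\ll\ H^{r}\cdot H^{-1+\ve}+H^{r-1/2}\log H\sum_{d\leq H}d^{-1+2\ve}\ \ll\ H^{r-1/2+3\ve}.
\]
This proves \eqref{goal1}.

\section{The average over atypical fibres}\label{avatypical}

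We first prove Theorem \ref{bound}. Until Section \ref{counting}, $A$ is a single principally polarized variety over $\Q$ with $\End_{\overline{\Q}}(A)=\Z$, and $h=h(A)$. The condition on endomorphisms holds whenever one $\ell$-adic image of $A$ is open.

\subsection{The exceptional primes}

We use the isogeny theorem of Masser and W\"ustholz, in the form of \cite[Th\'eor\`eme 1.4]{gr}. If $B$ and $B'$ are isogenous over a number field $E$, then there is an $E$-isogeny $B\to B'$ whose degree is bounded by a polynomial in $[E:\Q]$ and $h(B)$, depending only on $\dim B$. The next lemma is a consequence of the kind drawn in \cite{mwtate}.

\begin{lemma}\label{algebra}
For each number field $E$ there is a positive integer $\delta_E\leq c\,([E:\Q]h)^c$ such that the closed $\Zh$-span $R$ of $\rho_A(\Gal(\overline{\Q}/E))$ contains $\delta_EM_n(\Zh)$.
\end{lemma}

\begin{proof}
Identify the adelic Tate module of $A^n$ with $M_n(\Zh)$. The Galois group acts on the left, and $\End(A^n)=M_n(\Z)$ acts on the right. For $m\geq1$, the lattice $R_m=R+mM_n(\Zh)$ is Galois stable, so it is the Tate module of a variety $B'$ with an $E$-isogeny to $A^n$.

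An isogeny $A^n\to B'$ of degree $\delta\leq c([E:\Q]h)^c$ gives a matrix $P\in M_n(\Z)$ such that the left ideal $M_n(\Zh)P$ lies in $R_m$ with index $\delta$. As $1\in R_m$, this ideal contains $\delta$. Hence $\delta M_n(\Zh)\subseteq R_m$. One value of $\delta$ occurs for infinitely many $m=j!$, and $R$ is closed.
\end{proof}

\begin{lemma}\label{weak}
The product of the primes $\ell>\ell_0$ for which $G_A(\ell)$ is not strongly irreducible is at most $c\,h^c$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a product of $s$ distinct such primes. There is a field $E$ of degree at most $J^s$ over which none of the corresponding representations is absolutely irreducible. Each of the primes divides $\delta_E$, so $\Pi\leq c(J^sh)^c$. If $\ell_0\geq J^{2c}$, then $J^{sc}\leq\Pi^{1/2}$, and hence $\Pi\leq c^2h^{2c}$.
\end{proof}

For a good prime $q$, the value $\Theta(\Frob_q)$ is an integer of absolute value at most $q^c$. The proof of the next lemma is Faltings' argument with Nakayama's lemma \cite{faltings}.

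\begin{lemma}\label{frobenius}
If $A$ is generic, then $\Theta(\Frob_q)\neq0$ for some good prime $q\leq N_A^c$.
\end{lemma}

\begin{proof}
Let $\rho$ be the $2$-adic representation of $A$. For a suitable $j_0$ depending only on $g$, the function $\Theta\circ\rho$ is a linear form in the matrix entries of $\rho'=\bigoplus_{j\leq j_0}\rho^{\otimes j}$. Let $R'$ be the $\Z_2$-span of the image of $\rho'$. The homomorphism from the Galois group to $(R'/2R')^\times$ cuts out a field of bounded degree, unramified outside $N_A$. After adjoining $\sqrt{N_A}$, we have a Galois extension of bounded degree ramified exactly at the primes dividing $N_A$. Its discriminant is at most $N_A^c$.

By \cite{lmo}, every conjugacy class of its Galois group is the Frobenius class of an unramified prime bounded by a fixed power of the discriminant. By Nakayama's lemma, the Frobenius elements above these primes span $R'$. If $\Theta$ vanished at all of them, it would vanish on the image of $\rho$, which is Zariski dense in $\GSp$.
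\end{proof}

\subsection{Elements close to scalars}

The following lemma says that the projection of $M_n$ onto the scalars can be built from conjugations, with a controlled denominator.

\begin{lemma}\label{projector}
There are positive integers $D$ and $b_0$, depending only on $n$, with the following property. Let $\Gamma\subseteq\GL_n(\Z_\ell)$ be a subgroup whose $\Z_\ell$-span contains $\ell^aM_n(\Z_\ell)$. Then the map
\[
X\longmapsto D\,\ell^{b_0a}\,\tr(X)\cdot1
\]
on $M_n(\Z_\ell)$ is a $\Z_\ell$-linear combination of the conjugations $\Ad\gamma$, $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For a tuple $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_{n^2})$ in $\GL_n$, let $\Delta(\boldsymbol\gamma)$ be its determinant as a family of vectors in $M_n$. Put
\[
w=\sum_Ws_W\,(\Ad W(\boldsymbol\gamma)-1),
\]
where $W$ runs over the words of length at most $n^4$ and the $s_W$ are indeterminates. The determinant of $w$ on the trace-zero matrices $\mathfrak{sl}_n$ is a polynomial in the $s_W$. Its coefficients $d_i(\boldsymbol\gamma)$ are regular functions on $\GL_n^{n^2}$, defined over $\Z$.

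Suppose that $\boldsymbol\gamma$ is a complex tuple with $\Delta(\boldsymbol\gamma)\neq0$. It generates an irreducible group. So $M_n(\C)$ is a semisimple module under conjugation, and its only invariants are the scalars. The projection onto $\mathfrak{sl}_n$ along the scalars therefore lies in the algebra generated by the $\Ad\gamma_i$. It equals $\sum s_W\Ad W(\boldsymbol\gamma)$ for some complex numbers $s_W$, and evaluating at the identity matrix gives $\sum s_W=0$. For these values, $w$ is the identity on $\mathfrak{sl}_n$. Thus some $d_i(\boldsymbol\gamma)$ is non-zero.

By the Nullstellensatz, there are positive integers $D$ and $j$ such that $D\Delta^j$ lies in the ideal generated over $\Z$ by the $d_i$.

Now choose $\gamma_1,\dots,\gamma_{n^2}\in\Gamma$ forming a basis of the span of $\Gamma$. Then $v_\ell(\Delta)\leq n^2a$, so some $d_i$ divides $D\ell^{jn^2a}$ in $\Z_\ell$. Let $P$ be the characteristic polynomial of $w$ on $\mathfrak{sl}_n$. The operator $P(w)$ kills $\mathfrak{sl}_n$ and multiplies scalars by $P(0)$. Hence
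\[
nP(w)X=P(0)\tr(X)\cdot1.
\]
The coefficients of $P(0)$ are, up to sign, the $d_i$. Comparing coefficients of the appropriate monomial in the $s_W$ proves the lemma, with $b_0=jn^2$.
\end{proof}

Write $K_\ell=(G_A)_{[\ell]}$, $a_\ell=v_\ell(\delta_\Q)$ and $\tau=v_\ell(t)$. We call $\ell$ \emph{regular} if $\ell>\ell_0$, $\ell\nmid t$ and $G_A(\ell)$ is strongly irreducible.

\begin{lemma}\label{scalar}
For every $\ell$ there are $y\in K_\ell$ and $\kappa\geq1$, with $\kappa\geq2$ if $\ell=2$, such that
\begin{equation}\label{near}
y\equiv(1+\ell^\kappa)\cdot1\pmod{\ell^{\kappa+\tau+1}}
\end{equation}
and $\kappa\leq c(1+a_\ell+\tau)$. If $\ell$ is regular, we may take $\kappa=1$.
\end{lemma}

\begin{proof}
For $j\geq1$, the set
\[
\mathfrak{g}_j=\{X\bmod\ell^j:1+\ell^jX\in K_\ell\}
\]
is an additive subgroup of $M_n(\Z/\ell^j\Z)$. It is stable under conjugation by the $\ell$-adic image of $G_A$, and so under the map of Lemma \ref{projector}. We must find in it an element whose trace has small valuation.

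Let $M=|\GL_n(\Z/12\Z)|$, and let $\sigma$ lie in a wild inertia group at $\ell$. The variety $A$ is semistable over $\Q(A[12])$, so $\sigma^M$ acts unipotently on $T_p(A)$ for all $p\neq\ell$ \cite{sga7}. Pro-$\ell$ subgroups of $\GL_n(\Z_p)$ are finite, so this action is trivial. Thus
\begin{equation}\label{wild}
\rho_A(\sigma)^M\in K_\ell.
\end{equation}
The $\ell$-adic cyclotomic character takes every value in $1+\ell\Z_\ell$ on wild inertia.

Put
\[
b=v_\ell(D)+b_0a_\ell,\qquad b'=n+2+v_\ell(gM),\qquad j=b+b'+\tau+2.
\]
Choose $\sigma$ with cyclotomic character $1+\ell^2$, and let $x=\rho_A(\sigma)^{M\ell^{n+j}}\in K_\ell$. Since $\rho_A(\sigma)$ is unipotent modulo $\ell$, we can write $x=1+\ell^jX$ with $X$ integral. From $\det=\nu^g$ we get $v_\ell(\det x-1)=j+b'$. On the other hand, $\det x\equiv1+\ell^j\tr X\pmod{\ell^{2j}}$. Hence $v_\ell(\tr X)=b'$.

Lemma \ref{projector} now gives $\ell^{b+b'}\cdot1\in\mathfrak{g}_j$. So some $y\in K_\ell$ is congruent to $1+\ell^\kappa$ modulo $\ell^{2j}$, where $\kappa=j+b+b'$. As $2j\geq\kappa+\tau+1$, this proves the first claim.

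Suppose that $\ell$ is regular. Then $\tau=0$ and $\ell\nmid gMD$, and \eqref{wild} gives $\nu(K_\ell)\supseteq1+\ell\Z_\ell$. Let $K'$ be the kernel of $K_\ell\to K_\ell(\ell)$. The group $\nu(K_\ell)/\nu(K')$ is an abelian quotient of the normal subgroup $K_\ell(\ell)$ of $G_A(\ell)$. By Lemma \ref{finite}(b), its order is prime to $\ell$. So $\nu(K')=1+\ell\Z_\ell$, and $\mathfrak{g}_1$ contains an element of non-zero trace. By Burnside's theorem and Nakayama's lemma, Lemma \ref{projector} applies with $a=0$. It gives $1\in\mathfrak{g}_1$, which is \eqref{near} with $\kappa=1$.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

Let $A$ be generic, and define
\[
\beta_\ell=\sup_{x\in\GSp(\Z_\ell)}\ \sup_{j\geq1}\ \ell^j\,\mu_{K_\ell}\{z:\tr(xz)\equiv t\bmod\ell^j\}.
\]
Decomposing $G_A$ into cosets of $\prod_\ell K_\ell$, we find for every $m$ that
\begin{equation}\label{cosets}
m\,\mu_{G_A}\{x:\tr x\equiv t\bmod m\}\ \leq\ \prod_{\ell\mid m}\beta_\ell.
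\end{equation}

\begin{lemma}\label{beta}
\begin{enumerate}
\item[(a)] For every $\ell$, we have $\beta_\ell\leq\ell^{c(1+a_\ell+v_\ell(t))}$.
\item[(b)] If $\ell$ is regular, then $\beta_\ell\leq c$.
\item[(c)] If $\ell$ is regular, $\ell\nmid N_A$ and $G_A(\ell)\supseteq\Sp(\F_\ell)$, then $\beta_\ell=1+O(\ell^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y$ and $\kappa$ from Lemma \ref{scalar}, and put $\lambda=1+\ell^\kappa$. For non-zero $s\in\Z_\ell$ we have
\[
y^s\equiv\lambda^s\pmod{\ell^{\kappa+\tau+1+v_\ell(s)}},\qquad v_\ell(\lambda^s-1)=\kappa+v_\ell(s).
\]
So whenever $v_\ell(\tr x)=\tau$,
\[
v_\ell\bigl(\tr(xy^s)-\tr x\bigr)=\kappa+\tau+v_\ell(s).
\]
Let $j\geq\kappa+\tau$, and consider a coset $xy^{\Z_\ell}$ with $\tr x\equiv t\pmod{\ell^j}$. All of its elements have trace congruent to $t$ modulo $\ell^{\kappa+\tau}$. The proportion of them with trace congruent to $t$ modulo $\ell^j$ is $\ell^{\kappa+\tau-j}$. It follows that the supremum defining $\beta_\ell$ may be restricted to $j\leq\kappa+\tau$. In particular $\beta_\ell\leq\ell^{\kappa+\tau}$, which proves (a).

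For regular $\ell$, only $j=1$ remains. By Lemmas \ref{finite}(a) and \ref{independence}, the group $G_A(\ell)^+$ is absolutely irreducible and lies in $K_\ell(\ell)$. Choose at most $n^2$ of its elements of order $\ell$ which generate the algebra $M_n(\F_\ell)$. Repeat this list $n^2+1$ times, to obtain $\gamma_1,\dots,\gamma_d$ with $d\leq c$.

The products $\gamma(s)=\gamma_1^{s_1}\cdots\gamma_d^{s_d}$, for $s\in\F_\ell^d$, include all words of length at most $n^2+1$ in the chosen elements. So the pairs $(\gamma(s),1)$ span a subalgebra of $M_n(\F_\ell)\times\F_\ell$ which maps onto $M_n(\F_\ell)$. The differences $\gamma(s)-1$ therefore span a non-zero two-sided ideal of $M_n(\F_\ell)$, that is, the whole algebra.

For any invertible $x'$, the function $s\mapsto\tr(x'\gamma(s))$ is thus non-constant. It is a polynomial of degree at most $dn$, because the $\gamma_i$ are unipotent. So it takes the value $t$ with probability at most $dn/\ell$. If $z$ is uniform in $K_\ell(\ell)$, then so is $z\gamma(s)$. Taking $x'=xz$ and averaging over $z$ gives $\beta_\ell\leq dn$, which is (b).

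In case (c), Lemma \ref{independence} gives $K_\ell\supseteq\Sp(\Z_\ell)$. Since $A$ has good reduction at $\ell$, the image of inertia at $\ell$ lies in $K_\ell$, and $\nu$ maps it onto $\Z_\ell^\times$. Hence $K_\ell=\GSp(\Z_\ell)$ and $\beta_\ell=f_\ell$. Now apply Lemma \ref{local}.
\end{proof}

By Lemmas \ref{algebra}, \ref{weak} and \ref{beta}(a), the primes which are not regular contribute at most $c(|t|h)^c$ to \eqref{cosets}. Take $q$ from Lemma \ref{frobenius}, and put
\[
N'=N_A\,q\,|\Theta(\Frob_q)|\leq N_A^c.
\]
By Lemma \ref{beta}(b), the regular primes dividing $N'$ contribute at most $c^{\omega(N')}\ll_{g,\ve}N_A^\ve$, where $\omega$ counts distinct prime factors. At every other regular prime, $\Theta$ does not vanish on $G_A(\ell)$, so $G_A(\ell)\supseteq\Sp(\F_\ell)$ by Lemma \ref{finite}(c). By Lemma \ref{beta}(c), these primes contribute a bounded factor. Letting $m$ grow in \eqref{cosets} proves Theorem \ref{bound}. \hfill$\Box$

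\subsection{Counting the atypical fibres}\label{counting}

We return to the family, and implied constants may again depend on it. For $u\in\cB(H)$ and $H\geq3$ we have
\begin{equation}\label{sizes}
h(A_u)\ll\log H,\qquad N_{A_u}\leq H^{O(1)}.
\end{equation}
The first bound follows from the comparison of the Faltings height with a Weil height on the moduli space \cite{faltings}. For the second, fix integer polynomials $P_i$ defining the complement of $U$. Some $P_i(u)$ is non-zero, and every bad prime of $A_u$ divides $m_0P_i(u)$.

To prove \eqref{goal2} we need a form of the Chebotarev theorem which is uniform in $\ell$.

\begin{lemma}\label{chebotarev}
There is a constant $C_0$, depending only on the family, with the following property. Let $\ell\nmid m_0$ and $\gamma\in\GSp(\F_\ell)$. Let $p\equiv\nu(\gamma)\pmod\ell$ be a prime with $p\geq C_0|\Sp(\F_\ell)|^2$. Then at least $p^r/(2|\Sp(\F_\ell)|)$ points of $U(\F_p)$ have Frobenius conjugate to $\gamma$ modulo $\ell$.
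\end{lemma}

\begin{proof}
Let $V\to U$ be the $\GSp(\F_\ell)$-torsor attached to $\cA[\ell]$, over $\Z[1/m_0\ell]$. It is tame along the boundary, since the base has generic characteristic zero. Hence its compactly supported $\Q_\ell$-cohomology is lisse over $\Z[1/m_0\ell]$ and commutes with base change \cite[\S4.7]{katz}. So $V_{\overline{\F}_p}$ and $V_\C$ have the same compactly supported Betti numbers. Their sum is $O(|\GSp(\F_\ell)|)$, because $U(\C)$ is a manifold with the homotopy type of a finite complex. As $G^{\geo}(\ell)=\Sp(\F_\ell)$, there are $\ell-1$ geometric components. The Weil pairing identifies them with the primitive $\ell$-th roots of unity.

Twist $V_{\F_p}$ by $\gamma$. The congruence $p\equiv\nu(\gamma)$ says that every geometric component of the twist is defined over $\F_p$. By the trace formula and Deligne's bounds, the twist has
\[
(\ell-1)p^r+O\bigl(|\GSp(\F_\ell)|\,p^{r-1/2}\bigr)
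\]
rational points. They all lie above points with Frobenius conjugate to $\gamma$, and at most $|\GSp(\F_\ell)|$ lie above any one of these. The lemma follows.
\end{proof}

\noindent\emph{Proof of \eqref{goal2}.} We discard three sets of points.

First, discard the $u$ for which $G_u$ does not map onto $G_0$. The Frattini subgroup of $G_0$ is open, so these points form a thin set. By Cohen's theorem \cite[\S13.1]{mw}, a thin set has $O(H^{r-1/2}\log H)$ points in $\cB(H)$. The remaining fibres have geometric endomorphism ring $\Z$.

Next, fix a large $B$, and discard the $u$ for which $\Theta(\Frob_q)=0$ at every good prime $q\leq(\log H)^B$. To count them, fix a prime $\ell_1\nmid m_0$ and $\gamma_1\in\GSp(\F_{\ell_1})$ with $\Theta(\gamma_1)\neq0$. By Lemma \ref{chebotarev}, we may take $\omega_p=\eta$ in \eqref{sieve}, for a fixed $\eta>0$, at all large primes $p\leq(\log H)^B$ with $p\equiv\nu(\gamma_1)\pmod{\ell_1}$. The number $P$ of these primes is $\gg(\log H)^B/\log\log H$. Put $s=\lfloor\log H/(2B\log\log H)\rfloor$. Any product of $s$ of them is at most $\sqrt H$, so
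\[
L\ \geq\ \binom Ps\eta^s\ \geq\ \Bigl(\frac{\eta P}{s}\Bigr)^s\ \geq\ H^{1/2-1/(2B)-o(1)}.
\]
For $B>1/\ve$, we have discarded $O(H^{r-1/2+\ve})$ points. For the remaining $u$, Lemmas \ref{finite}(c) and \ref{weak}, together with \eqref{sizes}, show that $G_u(\ell)\supseteq\Sp(\F_\ell)$ for all $\ell>(\log H)^{B'}$. Here $B'$ is independent of $u$ and $H$.

Finally, for each $\ell\leq(\log H)^{B'}$ not dividing $m_0$, discard the $u$ with $G_u(\ell)\neq\GSp(\F_\ell)$. A proper subgroup of a finite group misses some conjugacy class. Fix the class, say that of $\gamma$, and sieve by the primes $p\equiv\nu(\gamma)\pmod\ell$ in $(H^{1/4},H^{1/2}]$. Lemma \ref{chebotarev} and the Siegel--Walfisz theorem give $L\geq\sqrt H/(\log H)^{O(1)}$. There are $(\log H)^{O(1)}$ pairs $(\ell,\gamma)$, so this step removes $O(H^{r-1/2+\ve})$ points.

Every point which is left is typical. \hfill$\Box$

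\medskip
\noindent\emph{Proof of Theorem \ref{main}.}
Typical fibres are generic by Lemma \ref{structure}, so the first assertion follows from \eqref{goal2}. Theorem \ref{bound} and \eqref{sizes} give $C_{A_u,t}\ll H^{\ve/k}$ for every $u\in\cB^*(H)$. By \eqref{goal2}, the atypical points therefore contribute $O(H^{r-1/2+2\ve})$ to the sum. The typical points are covered by \eqref{goal1}, and $\ve$ is arbitrary. \hfill$\Box$

\end{document}
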